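\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\conn{\mathbin{\#}}
\newcommand{\abs}[1]{\lvert #1\rvert}

\begin{document}

\title{Strong L-spaces of bounded exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Greene and Levine proved that only finitely many strong L-spaces have first homology of a given order. We show that the order can be replaced by the exponent, provided that the number of pieces in the geometric decomposition is bounded, and that this proviso is necessary. In particular, only finitely many hyperbolic strong L-spaces have first homology of a given exponent $k$, and each has a strong Heegaard diagram of genus at most $k^4$. We strengthen the finiteness theorem for the simultaneous trajectory number in the same way. The proofs combine an area estimate for P\'olya matrices with a decomposition along tori.
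\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the extent to which the first homology of a strong L-space limits its topology.

Let $H=(S,\alpha,\beta)$ be a genus-$g$ Heegaard diagram of a rational homology sphere $Y$. A \emph{generator} of $H$ is a set of $g$ points of $\alpha\cap\beta$ that meets every attaching curve. The generators form a basis of the Heegaard Floer chain complex, and their signed count is $\det(Y)=\abs{H_1(Y;\Z)}$ up to sign. The least number of generators in a diagram of $Y$ is its \emph{simultaneous trajectory number} $M(Y)$ \cite{OS}, so that $M(Y)\ge\det(Y)$. Following Levine and Lewallen \cite{LL}, we call a diagram \emph{strong} if it has exactly $\det(Y)$ generators, and we then call $Y$ a \emph{strong L-space}.

The branched double cover of a non-split alternating link is a strong L-space \cite{Greene}, and Greene and Levine asked whether there are any others \cite[Question 1.2]{GL}. They showed that there are none with a strong diagram of genus two or with determinant at most eight. For diagrams of arbitrary size, they proved the following.

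\begin{theorem}[{\cite[Theorem 1.3 and Corollary 1.4]{GL}}]\label{t:GL}
For each $d$, only finitely many rational homology spheres have $M(Y)\le d$. Hence only finitely many strong L-spaces have $\det(Y)\le d$.
\end{theorem}

Their proof bounds the size of a diagram by its number of generators. We obtain finiteness from hypotheses that do not bound that number. Say that $Y$ has \emph{exponent $k$} if $k\cdot H_1(Y;\Z)=0$; we do not require $k$ to be minimal. By the \emph{pieces} of $Y$ we mean the JSJ pieces of its prime summands, counted with multiplicity.

\begin{theorem}\label{t:main}
Fix positive integers $k$ and $c$, and consider the rational homology spheres $Y$ of exponent $k$ that satisfy
\begin{equation}\label{e:excess}
M(Y)\le \det(Y)+c\cdot\det(Y)^{1/k}.
\end{equation}
Their pieces fall into finitely many homeomorphism types. Moreover, for each $t$, only finitely many of these manifolds have at most $t$ pieces.
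\end{theorem}

\begin{corollary}\label{c:main}
There exist finitely many strong L-spaces with bounded exponent and a bounded number of pieces. In particular, only finitely many hyperbolic or Seifert fibered strong L-spaces have a given exponent. \qed
\end{corollary}

None of the three hypotheses can be dropped. The lens spaces are strong and have one piece. Without \eqref{e:excess}, there are infinitely many Seifert fibered L-spaces of determinant $4$ \cite[Section 1]{GL}. Lastly, there are infinitely many irreducible strong L-spaces of exponent $8$ (Example \ref{ex:chain}).

We call a closed manifold \emph{atoroidal} if it contains no embedded incompressible torus. For such manifolds the result is effective.

\begin{theorem}\label{t:effective}
An irreducible, atoroidal strong L-space of exponent $k$ has a strong Heegaard diagram of genus at most $k^4$ in which each curve contains at most $k$ intersection points.
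\end{theorem}

Thus the first homology of a hyperbolic strong L-space of exponent $k$ is generated by $k^4$ elements. A polynomial bound is the best possible kind, since the Heegaard genus can exceed $k^{2/5}$ for arbitrarily large $k$ (Example \ref{ex:stacked}).

We pass from strong L-spaces to the other manifolds in Theorem \ref{t:main} by combining Theorem \ref{t:GL} with the following gap estimate.

\begin{theorem}\label{t:gap}
If a rational homology sphere $Y$ of Heegaard genus $h$ is not a strong L-space, then $M(Y)\ge\det(Y)+2^{h-2}$.
\end{theorem}

We do not settle the question of whether every strong L-space comes from an alternating link.

The starting point is that the inverse of the intersection matrix has entries in $\frac1k\Z$. Lheem, Li, Quines, and Zhang \cite{LLQZ} use a similar integrality in their work on graphs and regular matroids whose Jacobians have small exponent. In Section \ref{s:braces}, we use these entries to attach a convex lattice polygon to each $\alpha$ curve. When the intersection graph is a brace, we bound the total area of the polygons by a constant. For planar graphs the polygons are those of a T-graph in the sense of Kenyon and Sheffield \cite{KS}, and our use of a quadrilateral as the boundary follows \cite{KLRR}. We reach non-planar graphs through the structure theorem for P\'olya matrices \cite{McC04,RST}.

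In Section \ref{s:tori}, we realize the decomposition of the intersection graph into braces by a decomposition of $Y$ along tori, and we prove Theorem \ref{t:effective}. Theorems \ref{t:main} and \ref{t:gap} are proved in Section \ref{s:finite}, where the L-space gluing theorem \cite{HRW} controls the Seifert fibered pieces. Sections \ref{s:examples} and \ref{s:questions} contain examples and questions.

\section{Preliminaries}\label{s:prelim}

Let $K=(m_{ab})$ be a real $g\times g$ matrix with rows indexed by $A$ and columns by $B$. Its \emph{graph} $G$ is the simple bipartite graph on $A\sqcup B$ with an edge $ab$ whenever $m_{ab}\ne0$. We write $K[G']$ for the submatrix on the vertices of a subgraph $G'$, and $N(X)$ for the set of neighbors of a vertex set $X$. The graph is \emph{1-extendible} if each edge lies in a perfect matching. The matrix is \emph{P\'olya} if the expansion of $\det K$ has a nonzero term and all nonzero terms have the same sign. In that case the signs of the entries form a \emph{Pfaffian signing} of $G$, and $G$ is \emph{Pfaffian}.

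Call a cycle of length $2\ell$ \emph{good} if the product of its signs is $(-1)^{\ell-1}$, and \emph{central} if deleting its vertices leaves a graph with a perfect matching. A signing of a graph with a perfect matching is Pfaffian exactly when all central cycles are good. If $G$ is connected and 1-extendible, then contracting a perfect matching gives a strongly connected digraph, so the central cycles span the mod $2$ cycle space. A Pfaffian signing of $G$ is therefore unique up to negating rows and columns. If in addition $G$ is drawn in the plane, then Kasteleyn's construction \cite{Kas} shows that
\begin{equation}\label{e:kast}
\text{a cycle is good if and only if it encloses an even number of vertices.}
\end{equation}

The graph $G$ is a \emph{brace} if $\abs{N(X)}\ge\min\{\abs X+2,g\}$ for all nonempty $X\subset A$, or equivalently for all nonempty $X\subset B$. By Hall's theorem, a brace retains a perfect matching when any two vertices of $A$ and any two of $B$ are deleted. Hence every $4$-cycle of a Pfaffian brace is good. The three $4$-cycles of $K_{2,3}$ cannot all be good, so a Pfaffian brace contains no $K_{2,3}$. In particular, it has $g\ne3$.

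Suppose that $G^+=G_1\cup\dots\cup G_r$, where $r\ge2$, any two of the $G_j$ intersect in the same central $4$-cycle $D$, and each $G_j$ has a vertex outside $D$. A graph obtained from $G^+$ by deleting a possibly empty set of edges of $D$ is an \emph{$r$-sum} of the $G_j$. McCuaig \cite{McC04} and Robertson, Seymour, and Thomas \cite[1.3 and Section 6]{RST} proved that a brace is Pfaffian if and only if it is the Heawood graph or is built from planar braces by repeated $3$-sums.

\begin{lemma}\label{l:sum}
A Pfaffian brace that is neither planar nor the Heawood graph is a $3$-sum for which $G^+$ is a Pfaffian brace. For any $r$-sum in which $G^+$ is a brace with a Pfaffian signing, each $G_j$ is a brace on which the signing is Pfaffian, and each $4$-cycle of $G^+$ lies in some $G_j$.
\end{lemma}

\begin{proof}
For the first statement, take the last $3$-sum in the construction. Then $G^+$ is a brace built from planar braces by $3$-sums, so it is Pfaffian.

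For the second, each $G_j-D$ has a perfect matching because $D$ is central. So $G_j$ has the same number $g_j<g$ of vertices in each class, and its perfect matchings extend to $G^+$, which makes its signing Pfaffian. Let $X$ be a nonempty subset of one class of $G_j$, and take neighbors in $G_j$. If $X$ misses $D$, then its neighbors are the same as in $G^+$, so $\abs{N(X)}\ge\abs X+2$. Otherwise, the set $X'$ of non-neighbors of $X$ in the other class misses $D$. Either $X'$ is empty, or $\abs{X'}+2\le\abs{N(X')}\le g_j-\abs X$, which says that $\abs{N(X)}\ge\abs X+2$. Thus $G_j$ is a brace. Finally, a $4$-cycle in no $G_j$ would meet $D$ in exactly two opposite vertices and so produce a $K_{2,3}$.
\end{proof}

\begin{definition}
A \emph{$k$-matrix} is an integer P\'olya matrix $K$ such that its graph is connected and 1-extendible and $kK^{-1}$ is integral. We write $K^{-1}=(n_{ba})$.
\end{definition}

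By Cramer's rule, $m_{ab}n_{ba}$ is the proportion of $\det K$ contributed by the perfect matchings through $ab$. Consequently,
\begin{equation}\label{e:prob}
m_{ab}n_{ba}>0\ \text{ for each edge } ab,\qquad \sum_a m_{ab}n_{ba}=\sum_b m_{ab}n_{ba}=1.
\end{equation}
Since $\abs{n_{ba}}\ge 1/k$ on edges, the absolute values of the entries in any row or column of a $k$-matrix sum to at most $k$.

A strong diagram can be altered, without changing its genus, to one in which each intersection point lies in a generator \cite[Proposition 3.1]{GL}. Any two curves then meet in points of a single sign \cite[Lemma 2.3]{GL}. If the graph of its intersection matrix is disconnected, then the manifold is a connected sum of two manifolds with strong diagrams of smaller genus \cite[Lemma 3.3]{GL}. If the graph is connected and the manifold has exponent $k$, then the intersection matrix is a $k$-matrix, and we speak of a \emph{$k$-diagram}.

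\section{Braces}\label{s:braces}

The goal of this section is the following bound.

\begin{proposition}\label{p:brace}
If the graph of a $g\times g$ $k$-matrix is a brace, then $g\le k^4$.
\end{proposition}

Given a finite list $W$ of vectors in $\R^2$ with sum zero, let $P(W)$ be the convex polygon whose counterclockwise boundary consists of these vectors, sorted by direction. It may be degenerate, and it is defined up to translation. Concatenation of lists corresponds to Minkowski sum. We write $\abs P$ for area.

\begin{lemma}\label{l:polygon}
Let $W$ and $W'$ have sum $\sigma$, and let $E$ have sum $-\sigma$. Suppose that $Q=P(W,-\sigma)$ lies in $Q'=P(W',-\sigma)$ when their sides $-\sigma$ are made to coincide. Then
\[
\abs{P(W',E)}-\abs{P(W,E)}\ge\abs{Q'}-\abs Q.
\]
\end{lemma}

\begin{proof}
Translate $R=P(W,E)$ and $R'=P(W',E)$ so that $R+Q'=R'+Q$. Let $h_R(w)$ be the support function of $R$ evaluated at the clockwise quarter turn of $w$. Then $\phi=h_{R'}-h_R=h_{Q'}-h_Q$ is non-negative and vanishes at $-\sigma$. The sum of $h_R$ over the sides of $R'$ is twice the mixed area, which is symmetric in $R$ and $R'$. It follows that $2(\abs{R'}-\abs R)$ is the sum of $\phi$ over the sides of both polygons, namely $\sum_W\phi+\sum_{W'}\phi+2\sum_E\phi$. In the same way, $2(\abs{Q'}-\abs Q)=\sum_W\phi+\sum_{W'}\phi$.
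\end{proof}

Let $G$ be a brace with $g\ge4$ and a Pfaffian signing, and let $C=a_1b_1a_2b_2$ be a $4$-cycle in $G$. A \emph{weighting} of $(G,C)$ is a real matrix $K$ with this graph and these signs, except that the entries on edges of $C$ may vanish. The submatrix $K[G-C]$ is P\'olya, hence invertible. So any values $u_{a_1},u_{a_2}\in\R$ and $v_{b_1},v_{b_2}\in\R^2$ extend uniquely to functions $u\colon A\to\R$ and $v\colon B\to\R^2$ with
\begin{equation}\label{e:harm}
\sum_a u_am_{ab}=0\quad(b\notin C),\qquad \sum_b m_{ab}v_b=0\quad(a\notin C).
\end{equation}
The $2\times2$ Schur complement $(s_{ij})$ of $K[G-C]$ satisfies
\[
\sum_a u_am_{ab_j}=\sum_i u_{a_i}s_{ij},\qquad \sum_b m_{a_ib}v_b=\sum_j s_{ij}v_{b_j}.
\]
Each $s_{ij}$ is nonzero and has the sign of the edge $a_ib_j$. Indeed, $s_{11}=\det K[G-a_2-b_2]/\det K[G-C]$. All perfect matchings of $G-a_2-b_2$ have the same sign as those through $a_1b_1$, and one of them avoids $a_1b_1$ because $G$ is a brace. The other entries are treated alike.

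Put $w_{ab}=m_{ab}v_b$, and let $W_a$ be the list of the vectors $w_{ab}$ for $b$ adjacent to $a$.

\begin{lemma}\label{l:area}
Suppose that $v_{b_1}$ and $v_{b_2}$ are linearly independent.
\begin{enumerate}
\item Every $v_b$ is nonzero, and $v_b,v_{b'}$ are independent whenever $b\ne b'$ lie on a $4$-cycle.
\item At least $g/2$ vertices $a\notin C$ have $\abs{P(W_a)}>0$.
\item For any lists $E_1,E_2$ such that $(W_{a_i},E_i)$ has sum zero,
\[
\sum_{a\notin C}u_a^2\abs{P(W_a)}+\sum_i u_{a_i}^2\abs{P(W_{a_i},E_i)}
\le\sum_i u_{a_i}^2\abs{P(s_{i1}v_{b_1},s_{i2}v_{b_2},E_i)}.
\]
\item Some $4$-cycle of $G$ shares no edge with $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $g$.

\smallskip
\emph{Step 1: plane graphs.} Suppose that $G$ is drawn in the plane with $C$ bounding the outer face. All vertices have degree at least $3$, so Euler's formula gives at least six quadrilateral faces, and (4) follows. The functions $u$ and $v$ do not depend on the weights on $C$, so by continuity we may assume that those weights are nonzero.

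Let $b\ne b'$ lie on a common bounded face. The graph $G'=G-\{a_1,a_2,b,b'\}$ has a perfect matching. A central cycle of $G'$ encloses an even number of vertices of $G'$, neither $a_i$, and both or neither of $b,b'$. It is good by \eqref{e:kast}, so $K[G']$ is invertible. Hence no nonzero linear functional vanishes on both $v_b$ and $v_{b'}$, and these vectors are independent. This proves (1), except for $4$-cycles that do not bound faces.

A \emph{corner} is a triple $(b,a,b')$ in which $ab'$ follows $ab$ counterclockwise around $a$ across a bounded face. Let $\tau\in(0,\pi)$ be the angle between $w_{ab}$ and $w_{ab'}$. If $G$ has $e$ edges, then there are $e-2$ corners and $e-2g+1$ bounded faces. We make three observations.
\begin{itemize}
\item At a vertex $a\notin C$, the vectors $w_{ab}$ sum to zero and are not collinear, so they lie in no closed half-plane. Thus $\sum\tau\ge2\pi$ there.
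\item At $a_i$, the sum $\sum\tau$ is at least the angle between $w_{a_ib_1}$ and $w_{a_ib_2}$. These two angles add up to $\pi$, because $C$ is good.
\item Going around a bounded face, compose the rotations that take the direction of $w_{ab}$ to that of $-w_{ab'}$. The boundary of the face is good, so the result is $-1$. Thus $\sum(\pi-\tau)\ge\pi$ over its corners.
\end{itemize}
Adding these inequalities gives
\[
\pi(e-2)\ge2\pi(g-2)+\pi+\pi(e-2g+1)=\pi(e-2),
\]
so all of them are equalities. Hence the turns from $w_{ab}$ to $w_{ab'}$ have a common direction at each vertex of $A$, and also in each bounded face. By connectivity they all have the same direction, which we may take to be counterclockwise after reflecting $v$.

For $a\notin C$, it follows that the vectors of $W_a$ in their planar order trace out $P(W_a)$, which has positive area. This gives (2), since $g-2\ge g/2$. At $a_i$, the vectors of $W_{a_i}$ turn monotonically, through an angle less than $\pi$, between the directions of $s_{i1}v_{b_1}$ and $s_{i2}v_{b_2}$. So, with $\sigma_i=s_{i1}v_{b_1}+s_{i2}v_{b_2}$, the polygon $Q_i=P(W_{a_i},-\sigma_i)$ lies in the triangle $Q_i'=P(s_{i1}v_{b_1},s_{i2}v_{b_2},-\sigma_i)$.

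Subtract $s_{ij}$ from $m_{a_ib_j}$ to get weights $\tilde m_{ab}$. The vectors $u_a\tilde m_{ab}v_b$ sum to zero at every vertex of $G$, so they are the edge vectors of a map from the dual graph to $\R^2$. Each vertex of $G$ gives a closed polygonal path. The signed areas of these paths sum to zero, since each dual edge is traversed once in each direction. The path of a vertex in $B$ lies on a line. The path of $a\notin C$ has area $u_a^2\abs{P(W_a)}$, and that of $a_i$ has area $u_{a_i}^2(\abs{Q_i}-\abs{Q_i'})$. Therefore
\[
\sum_{a\notin C}u_a^2\abs{P(W_a)}=\sum_i u_{a_i}^2\bigl(\abs{Q_i'}-\abs{Q_i}\bigr),
\]
and Lemma \ref{l:polygon} gives (3).

\smallskip
\emph{Step 2: sums.} Suppose that $G$ is an $r$-sum along $D$ for which $G^+$ is a Pfaffian brace. By uniqueness, the signing of $G$ extends to a Pfaffian signing of $G^+$. By Lemma \ref{l:sum}, we may assume that $C\subset G_1$.

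For $j\ge2$, weight $(G_j,D)$ by using $K$ off the edges of $D$ and zero on them. Weight $(G_1,C)$ by restricting $K$ and adding to the edges of $D$ the Schur complements of these $r-1$ weightings. The restrictions of $u$ and $v$ satisfy \eqref{e:harm} for each of the $r$ weightings, and the one on $G_1$ has Schur complement $(s_{ij})$. The lemma holds for $(G_1,C)$ by induction. Its part (1) shows that $v$ takes independent values on $D$, so the lemma holds for each $(G_j,D)$ as well.

Now (1) holds for $G$ because each $4$-cycle lies in some $G_j$, and (4) follows from (4) for $(G_2,D)$. To prove (3), apply (3) to $(G_j,D)$ for $j=2,\dots,r$ in turn. Each time, take as the auxiliary lists all the other vectors present at the two vertices of $D\cap A$. This bounds the left side of (3) for $G$ by the left side of (3) for $G_1$, and one more application finishes the proof.

If $r=3$, then (2) holds too. Only the two vertices of $D\cap A$ have different lists in $G$ and in the summands, so the number of vertices in question is at least
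\[
\Bigl(\frac{g_1}2-2\Bigr)+\frac{g_2}2+\frac{g_3}2=\frac g2.
\]

\smallskip
\emph{Step 3: conclusion.} The Heawood graph has no $4$-cycle. So if $G$ is not planar, then Lemma \ref{l:sum} lets us apply Step 2 with $r=3$. If $G$ is planar and all its $4$-cycles bound faces, then Step 1 suffices. Otherwise $G$ is the $2$-sum of the two sides of a $4$-cycle, and Step 2 gives (1), (3), and (4). In this last case, (2) follows by applying Step 1 to each nonempty side of $C$, which shows that all $g-2$ polygons have positive area.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:brace}]
All vertices have degree at most $k$, which settles the cases in which $g\le2$ or $G$ is the Heawood graph. In the remaining cases, $G$ has a $4$-cycle $C=a_1b_1a_2b_2$. This follows from Euler's formula if $G$ is planar, and otherwise from Lemma \ref{l:area}(4) applied to a summand $(G_j,D)$.

Put $v_b=(n_{ba_1},n_{ba_2})$, and put $u^j_a=n_{b_ja}$ for $j=1,2$. These functions satisfy \eqref{e:harm}. The inverse of the Schur complement is the block
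\[
(n_{b_ja_i})_{j,i}=\begin{pmatrix}p&q\\ r&t\end{pmatrix}
\]
of $K^{-1}$. By \eqref{e:prob} and the fact that $C$ is good, its determinant has absolute value $\delta=\abs{pt}+\abs{qr}>0$, and we have $\abs p+\abs q\le1$ and $\abs r+\abs t\le1$.

Apply Lemma \ref{l:area}(3) to $u^1$ and to $u^2$, with each $E_i$ a single vector. The two triangles on the right side have areas $\abs{qt}/2\delta$ and $\abs{pr}/2\delta$. Adding the two inequalities, we get
\[
\sum_{a\notin C}\bigl((u^1_a)^2+(u^2_a)^2\bigr)\abs{P(W_a)}
\le\frac{(p^2+r^2)\abs{qt}+(q^2+t^2)\abs{pr}}{2\delta}
=\frac{\abs{pq}+\abs{rt}}2\le\frac14 .
\]
Lemma \ref{l:area}(1), applied to the transpose of $K$, shows that $(u^1_a,u^2_a)\ne0$. Hence $(u^1_a)^2+(u^2_a)^2\ge1/k^2$. The sides of $P(W_a)$ lie in $\frac1k\Z^2$, so its area is either zero or at least $1/2k^2$. By Lemma \ref{l:area}(2), the left side is at least $g/4k^4$.
\end{proof}

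\section{Tight cuts and tori}\label{s:tori}

\subsection{Shores}
Let $G$ be the graph of a $k$-matrix $K$. A vertex set $V$ is an \emph{$\alpha$-shore} if $\abs{V\cap A}=\abs{V\cap B}+1$ and $N(V\cap B)\subset V$. Exchanging $A$ and $B$ defines a \emph{$\beta$-shore}, and all statements below have a symmetric version. The complement $V'$ of an $\alpha$-shore is a $\beta$-shore. The \emph{cut edges}, those that leave $V$, join $V\cap A$ to $V'\cap B$, and each perfect matching contains exactly one of them. The shore is \emph{trivial} if $V$ or $V'$ is a single vertex.

Since $G$ is connected and 1-extendible, $\abs{N(X)}>\abs X$ for every nonempty proper subset $X\subset B$. It follows that $G$ is a brace if all its shores are trivial. It also follows that each component of the subgraph on $V$ has more vertices in $A$ than in $B$, so this subgraph is connected.

\begin{lemma}\label{l:shore}
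Let $V$ be an $\alpha$-shore.
\begin{enumerate}
\item There are integer vectors $(z_a)_{a\in V\cap A}$ and $(z'_b)_{b\in V'\cap B}$ in the left kernel of $K[V]$ and the right kernel of $K[V']$, respectively, such that $z_am_{ab}z'_b>0$ on every cut edge. The sum $d$ of these products divides $k$.
\item Adjoin to $K[V']$ a nonzero row $(\mu_b)$ that is supported on ends of cut edges and has $\mu_bz'_b\ge0$. The result is a P\'olya matrix.
\item The graph obtained by contracting $V$ to a vertex is the graph of a $k$-matrix.
\end{enumerate}
\end{lemma}

\begin{proof}
Both kernels have rank one, because $K$ is invertible. Let $z$ and $z'$ be primitive generators. The equations $K^{-1}K=KK^{-1}=I$ show that $n_{ba}=\theta z_az'_b$ for all $a\in V$ and $b\in V'$, where $\theta$ is a constant. Each perfect matching has one cut edge, so the positive numbers $m_{ab}n_{ba}$ sum to $1$ over the cut edges. Choose the sign of $z$ so that $\theta>0$. Then each $z_am_{ab}z'_b$ is positive and $\theta=1/d$. Since $kn_{ba}\in\Z$ and $z,z'$ are primitive, $d$ divides $k$.

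For (2), expand along the new row. The cofactors form a nonzero multiple of $z'$. If $b$ is an end of a cut edge, then all perfect matchings of $V'-b$ are completed to perfect matchings of $G$ by one fixed set of edges. So the terms of the corresponding cofactor have the same sign.

For (3), take $\mu_b=\sum_{a\in V}z_am_{ab}$. There is no cancellation in this sum, so the new matrix has the required graph, which is connected and 1-extendible. The entries of its inverse are $n_{ba}$, for $a,b\in V'$, and $z'_b/d$.
\end{proof}

\subsection{The torus of a shore}
Now let $H=(S,\alpha,\beta)$ be a $k$-diagram of $Y$. We identify the vertices of $G$ with the attaching curves. Fix a non-trivial $\alpha$-shore $V$. A \emph{cut point} is an intersection point of a curve in $V$ with a curve in $V'$. By Lemma \ref{l:shore}, there are at most $k$ of them.

Cut the $\alpha$ handlebody along the disks bounded by $V'\cap A$ to get a handlebody $U$. Attach $2$-handles to $U$ along $V\cap B$ to get a manifold $X_V$. Define $X_{V'}$ symmetrically. Reordering the handles of $Y$ shows that
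\[
Y=X_V\cup_TX_{V'},
\]
where $T$ results from surgery on $S$ along the curves of $(V\cap B)\cup(V'\cap A)$. These $g-1$ curves are disjoint and homologically independent, so $T$ is a torus.

The curves of $V\cap A$ leave a graph $\Gamma\subset T$, whose vertices are the surgery disks of $V\cap B$. The curves of $V'\cap B$ likewise leave a graph $\Gamma'$, which meets $\Gamma$ exactly in the cut points. Weighting their edges by $z$ and $z'$ gives cycles $\Lambda$ in $\Gamma$ and $\Lambda'$ in $\Gamma'$ with $\Lambda\cdot\Lambda'=d$. They are null-homologous in $X_V$ and $X_{V'}$, respectively, so their slopes are the two rational longitudes. We write $X(\xi)$ for the Dehn filling of $X$ along the slope of a nonzero class $\xi$.

\begin{lemma}\label{l:fill}
Let $\xi$ be an integral cycle in $\Gamma$. Suppose that at each cut point, its coefficient along the curve $a$ through that point has the sign of $z_a$. Then $X_{V'}(\xi)$ has a strong diagram of genus $\abs{V'\cap B}<g$.
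\end{lemma}

\begin{proof}
We have $\xi\cdot\Lambda'>0$. Represent $\xi$ by an embedded oriented multicurve, by taking parallel copies of the edges of $\Gamma$ and joining their ends inside the surgery disks. Some component $\gamma$ is essential in $T$, and it has the slope of $\xi$. Surger $S$ along $V\cap B$ only. On this surface, the curves $(V'\cap A)\cup\{\gamma\}$ and $V'\cap B$ form a Heegaard diagram of $X_{V'}(\xi)$. Each point of $\gamma\cap b$ has the sign of $z'_b$, and $\gamma\cdot\Lambda'\neq0$. So the diagram is strong by Lemma \ref{l:shore}(2).
\end{proof}

\begin{lemma}\label{l:incomp}
Suppose that $T$ is incompressible in $X_V$.
\begin{enumerate}
\item The cycles of $\Gamma$ span $H_1(T;\Q)$.
\item Given any slope $f$, there is a class $\xi\in H_1(T;\Z)$ of a different slope such that $0<\xi\cdot\Lambda'\le3k$ and $X_{V'}(\xi)$ is a strong L-space.
\item A regular neighborhood $F\subset\partial U$ of the curves of $V$ has only disks as complementary components.
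\end{enumerate}
\end{lemma}

\begin{proof}
A simple closed curve in $\partial U$ that misses the curves of $V$ bounds a disk in $U$, so it is inessential in $T$. Thus no essential curve in $T$ misses $\Gamma$, which proves (1).

By (1), there is a simple cycle $\gamma$ in $\Gamma$ whose class is independent of $\Lambda$. One of $\Lambda$ and $2\Lambda+\gamma$ has slope different from $f$. Both satisfy the hypothesis of Lemma \ref{l:fill}, and both have intersection number at most $3d$ with $\Lambda'$. This proves (2).

For (3), note that $F$ is connected. It suffices to show that it remains connected when cut along $V\cap A$, for then it has the genus of $\partial U$. If it does not, then some curve $\delta$ disjoint from $F$ separates its components in the planar surface $\partial U\smallsetminus(V\cap A)$. As $F$ is connected, $\delta$ does not separate $\partial U$. Its class is a nonzero combination of the curves of $V\cap A$ that has zero intersection with those of $V\cap B$. Hence it is a nonzero multiple of $\Lambda$ in $T$, whereas $\delta$ must be inessential.
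\end{proof}

Call a $k$-diagram \emph{efficient} if the torus of every non-trivial shore is incompressible.

\begin{lemma}\label{l:efficient}
Let $Z$ be a prime summand of a strong L-space $Y$ of exponent $k$. Then $Z$ is a summand of a manifold with an efficient $k$-diagram. If $Y$ is irreducible, then $Y$ itself has an efficient $k$-diagram.
\end{lemma}

\begin{proof}
We use induction on the genus of a strong diagram. By the end of Section \ref{s:prelim}, we may assume that it is a $k$-diagram. Suppose that the torus of a non-trivial shore compresses, say in $X_V$. Then $X_V=Y_0\conn(S^1\times D^2)$ for a closed manifold $Y_0$, and the meridian has the slope of $\Lambda$. Therefore
\[
Y=Y_0\conn X_{V'}(\Lambda),\qquad X_V(\Lambda')=Y_0\conn L,
\]
where $L$ is a lens space or $S^3$. The order of $H_1(L)$ is the distance between the two rational longitudes, which divides $d$ and hence $k$. So both fillings have exponent $k$. They have strong diagrams of smaller genus by Lemma \ref{l:fill}, and $Z$ is a summand of one of them.

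If $Y$ is irreducible, then $Y_0$ or $X_{V'}(\Lambda)$ is $S^3$. In the first case $X_{V'}(\Lambda)=Y$. In the second the longitudes have distance one, so $X_V(\Lambda')=Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:effective}]
Take an efficient $k$-diagram of the manifold. There is no incompressible torus, so all shores are trivial and the graph is a brace. Now apply Proposition \ref{p:brace} and \eqref{e:prob}.
\end{proof}

\subsection{Tiles}
A \emph{marked manifold} is a compact $3$-manifold whose boundary is a possibly empty union of tori, with a slope on each torus. We mark a connected submanifold of $Y$ with toral boundary by the rational longitudes of its complementary components.

\begin{proposition}\label{p:tiles}
For each $k$ there is a finite set of marked manifolds, called \emph{tiles}, with the following property. Any manifold with an efficient $k$-diagram can be cut into tiles along disjoint tori, each isotopic to the torus of a non-trivial shore.
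\end{proposition}

\begin{proof}
We use the tight cut decomposition of Lov\'asz \cite{Lov}. If $G$ has a non-trivial shore, form two graphs by contracting that shore and by contracting its complement. Repeat this in each graph until only braces remain. The braces are the nodes of a tree whose edges are the cuts used.

Fix a node. Its brace arises from a partition of the vertices of $G$ into $h$ $\alpha$-shores and $h$ $\beta$-shores $V_1,\dots,V_{2h}$, by contracting each of them. The shores with more than one vertex correspond to the tree edges at this node. By Lemma \ref{l:shore}(3) and Proposition \ref{p:brace}, we have $h\le k^4$.

The union $\alpha\cup\beta$ is connected and spans $H_1(S;\Q)$, so its complementary regions are disks. Let $S_i\subset S$ be a regular neighborhood of the curves of $V_i$, together with all its complementary disks that miss $\alpha\cup\beta$. Then each component of $\partial S_i$ meets an attaching curve. Shores of the same type give disjoint subsurfaces. Shores of opposite types give subsurfaces that meet in one square for each intersection point between their curves. There are at most $kh$ squares in total.

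Surger $S$ along the $\beta$ curves in the $\alpha$-shores and the $\alpha$ curves in the $\beta$-shores. This yields a surface $\Sigma\subset Y$ of genus $h$, in which $S_i$ becomes a subsurface $\Sigma_i$. For the $\alpha$-shores, the curves $\partial S_i$ miss $\alpha$, so they bound disjoint disks in the $\alpha$ handlebody that miss its meridian disks. By Lemma \ref{l:incomp}(3), these disks cut the $\alpha$ side of $\Sigma$ into balls and one isotopic copy of $X_{V_i}$ for each $\alpha$-shore with $\abs{V_i}>1$. The same holds on the $\beta$ side.

Let $R$ be the exterior of these disjoint copies. It is built from $\Sigma\times I$ by attaching $2$-handles along the curves $\partial\Sigma_i$, on the side given by the type of $V_i$, and filling in all boundary spheres. The genus of $\Sigma$, the number of these curves, and the number of their intersection points are bounded in terms of $k$. So there are finitely many possibilities for $(\Sigma,\Sigma_1,\dots,\Sigma_{2h})$, and hence for $R$.

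Next consider the marking on the boundary torus $T_i$ that comes from an $\alpha$-shore $V_i$. It is the slope of a cycle $\Lambda$ in $\Sigma_i$. The graph $\Gamma'$ meets $\Sigma_i$ in one arc across each square, and $\Lambda$ has intersection number $\pm z_a\in[-k,k]$ with each such arc. These numbers determine the class of $\Lambda$ in $T_i$, because the cycles of $\Gamma'$ span $H_1(T_i;\Q)$. The $\beta$-shores are symmetric. Thus there are finitely many possibilities for $R$ as a marked manifold.

Finally, $X_V$ is isotopic to the exterior of $X_{V'}$ for every non-trivial shore $V$. So, by induction from the leaves, $Y$ is the union of isotopic copies of the manifolds $R$, glued in the pattern of the tree.
\end{proof}

\section{Finiteness results}\label{s:finite}

A single Seifert fibered piece could run through many tiles, so Proposition \ref{p:tiles} does not yet bound the pieces. We rule this out using two known results. Here L-spaces are taken with $\Z/2$ coefficients. Strong L-spaces and their connected summands are L-spaces.

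\begin{itemize}
\item[(A)] Suppose that an L-space is the union of two manifolds with incompressible torus boundary. Then every slope lies in the interior of the set of L-space filling slopes of one of the two \cite[Section 1]{HRW}. In particular, filling one side along any slope close enough to the rational longitude of the other side gives an L-space.
\item[(B)] Let $F$ be a compact planar surface with oriented boundary curves $c_0,\dots,c_n$, and let $f$ be the fiber of $F\times S^1$. Fill $F\times S^1$ along the slopes $c_i+r_if$, where $r_i\in\Q$. If $\sum\lfloor r_i\rfloor\le-2$ and $\sum\lceil r_i\rceil\ge2$, then the result has a foliation transverse to the fibers \cite{EHN}, so it is not an L-space \cite{LS}.
\end{itemize}

\begin{proposition}\label{p:strong}
The conclusions of Theorem \ref{t:main} hold for the strong L-spaces of exponent $k$.
\end{proposition}

\begin{proof}
All bounds in this proof depend only on $k$. It suffices to treat a prime summand $Z$ of such a manifold. By Lemma \ref{l:efficient}, we may assume that $Z$ is a summand of a manifold $Y$ with an efficient $k$-diagram.

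\smallskip
\emph{Blocks.} Cut $Y$ into tiles, and split each tile into prime summands. The tiles have incompressible boundary and are glued along a tree. Regluing their summands along the tori therefore produces the prime summands of $Y$. Cut the summands of the tiles along their own JSJ tori, and call the resulting manifolds \emph{blocks}. Then $Z$ is a union of blocks along incompressible tori.

On each boundary torus of a block, record the rational longitudes of its two sides. These slopes are distinct, and they are determined by the marked tile. So the blocks, with their recorded slopes, come from a finite list. Call a block \emph{proper} if it is not $T^2\times I$. If two proper blocks are joined, directly or through product blocks, then the gluing map matches their recorded slopes. There are at most four such maps up to isotopy.

Each block is Seifert fibered or hyperbolic, so the tori between the blocks include the JSJ tori of $Z$. Thus each piece $P$ of $Z$ is a union of blocks. Both conclusions will follow once we bound the number of proper blocks in $P$.

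If $P$ is hyperbolic, this number is one. Suppose that $P$ is Seifert fibered. If one of the tori in its interior is horizontal, then $P$ is a union of two twisted $I$-bundles, and there are two proper blocks. Otherwise we may assume that all the tori are vertical, and we let $f$ denote the fiber. A proper block with boundary has at most two Seifert fibrations up to isotopy. So, unless $P$ is a single closed block, there is a bound $q\ge2$ on the orders of the exceptional fibers of $P$ and on the distances from $f$ to the recorded slopes on $\partial P$.

\smallskip
\emph{One side of a torus.} Let $T$ be a torus between tiles that lies in the interior of $P$. At least one side $X\subset Z$ of $T$ has rational longitude different from $f$; call such a side \emph{light}. Let $n$ be the total number of exceptional fibers of $P\cap X$ and of its boundary components other than $T$. We claim that
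\begin{equation}\label{e:n}
n\le q(3k+2).
\end{equation}

Assume that $n\ge3$. The fiber has infinite order in $H_1(X)$. Hence the base of $P\cap X$ is orientable, and no component of $X\smallsetminus P$ has $f$ as its rational longitude. The base is planar, because $Z$ is a rational homology sphere. Removing the exceptional fibers from $P\cap X$ leaves $F\times S^1$, where $F$ has boundary curves $c_0\subset T$ and $c_1,\dots,c_n$. For $i\ge1$, write the rational longitude of the manifold attached along the $i$th torus as $c_i+r_if$. Each $r_i$ has denominator at most $q$, and the rational longitude of $X$ is $c_0-(r_1+\dots+r_n)f$.

Lemma \ref{l:incomp}(2) provides a slope $c_0+r_0f$, at distance at most $3k$ from this longitude, along which $X$ fills to a summand of a strong L-space. The bound on the distance gives
\[
\abs{r_0+r_1+\dots+r_n}\le3k.
\]
Now use (A) to replace the components of $X\smallsetminus P$, one at a time, by solid tori with meridians $c_i+r_i'f$. Here $r_i'$ is a non-integer close to $r_i$, on whichever side of $r_i$ we like. The hypothesis of incompressibility holds at each stage because $n\ge3$. Put $r_i'=r_i$ for the other indices. We end with a Seifert fibered L-space with invariants $r_0',\dots,r_n'$.

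If $r_i\notin\Z$, choose $r_i'$ with the same floor and ceiling as $r_i$. For the indices $i\ge1$ with $r_i\in\Z$, choose $r'_i$ alternately below and above $r_i$. Then $\sum(r_i-\lfloor r_i'\rfloor)$ and $\sum(\lceil r_i'\rceil-r_i)$ are both at least $(n-1)/q$. Hence
\[
\sum_{i=0}^n\lfloor r_i'\rfloor\le3k-\frac{n-1}q,\qquad
\sum_{i=0}^n\lceil r_i'\rceil\ge-3k+\frac{n-1}q .
\]
If \eqref{e:n} failed, this would contradict (B).

The base of a proper block in $P\cap X$ has at least three cone points and boundary components in total. So $P\cap X$ contains at most $n$ proper blocks.

\smallskip
\emph{The whole piece.} The tori between tiles cut $P$ into parts that form a tree. Direct each edge of this tree away from a light side, and let $P_0$ be a sink. It consists of blocks from a single tile, so it has boundedly many blocks and boundary tori. The part of $P$ beyond each of these tori lies on a light side, so it has boundedly many proper blocks by \eqref{e:n}. This bounds the number of proper blocks in $P$.
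\end{proof}

We now turn to manifolds that are not strong L-spaces.

\begin{proof}[Proof of Theorem \ref{t:gap}]
Take a diagram with $M(Y)$ generators, oriented so that their signed count is positive. The number of negative generators is $\nu=(M(Y)-\det(Y))/2\ge1$.

We build a set $E$ of intersection points, starting from the empty set. If at least two negative generators contain $E$, then they differ on some $\alpha$ curve. Some point of that curve lies in at least one, and at most half, of the negative generators that contain $E$. Add this point to $E$ and repeat. We stop with $\abs E\le\log_2\nu$ and with exactly one negative generator $\mathbf y$ containing $E$.

Index the curves so that $\mathbf y$ has a point $y_i\in\alpha_i\cap\beta_i$ for each $i$. Form a digraph on the indices $i$ with $y_i\notin E$, with an arc from $i$ to $j$ for each point of $\alpha_i\cap\beta_j$ outside $\mathbf y$. The generators containing $E$ correspond to the sets of disjoint directed cycles, and each cycle multiplies the sign by a fixed factor. By the uniqueness of $\mathbf y$, every such factor is $-1$ and no two cycles are disjoint. McCuaig proved that in a digraph without two disjoint directed cycles, some set of at most three vertices meets all directed cycles \cite{McC93}.

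Delete such a set, and let $I$ be the set of remaining indices. For $i\in I$, the curves $\alpha_i$ and $\beta_i$ meet once. Since the digraph on $I$ is acyclic, some $\beta_i$ with $i\in I$ misses all the other $\alpha_j$ with $j\in I$. Cancelling the handles of $\alpha_i$ and $\beta_i$ does not change the intersections among the other curves indexed by $I$. Repeating this, we cancel all pairs indexed by $I$. Hence $h\le\abs E+3\le\log_2(2\nu)+2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Proposition \ref{p:strong}, it suffices to show that only finitely many of the manifolds in question fail to be strong. Let $Y$ be one of these, and let $h$ be its Heegaard genus. Theorem \ref{t:gap} and \eqref{e:excess} give
\[
\det(Y)\le k^h\le\bigl(4c\cdot\det(Y)^{1/k}\bigr)^{\log_2k}.
\]
Since $\log_2k<k$, this bounds $\det(Y)$. Then \eqref{e:excess} bounds $M(Y)$, and Theorem \ref{t:GL} applies.
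\end{proof}

\section{Examples}\label{s:examples}

A connected plane graph $\Theta$ is the Tait graph of a non-split alternating link. Its branched double cover $Y(\Theta)$ is a strong L-space \cite{Greene}. The group $H_1(Y(\Theta))$ consists of the integer combinations of vertices with coefficient sum zero, modulo the image of the Laplacian. Its order is the number of spanning trees of $\Theta$.

\begin{example}\label{ex:chain}
For $n\ge1$, let $\Theta_n$ have vertices $x_i,y_i$ for $0\le i\le n$, with both of $x_i,y_i$ joined to both of $x_{i+1},y_{i+1}$. This graph is planar, as it can be drawn as a sequence of nested quadrilaterals. It is $2$-connected, so the link is prime \cite{Men} and $Y(\Theta_n)$ is irreducible \cite{KT}.

Apply the Laplacian to $x_i-y_i$ and to $\sum_{j\le i}(x_j+y_j)$. This gives the relations
\[
4(x_i-y_i)=0,\qquad 2(x_i+y_i-x_{i+1}-y_{i+1})=0,
\]
and hence $8(x_i-x_{i+1})=0$. So every $Y(\Theta_n)$ has exponent $8$, while the determinants tend to infinity. Thus the bound on the number of pieces in Corollary \ref{c:main} is needed even for irreducible manifolds.
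\end{example}

\begin{example}\label{ex:stacked}
Let $\Theta_0=K_4$, and form $\Theta_n$ by inserting a trivalent vertex into each of the $4\cdot3^{n-1}$ faces of $\Theta_{n-1}$. Let $L_n$ be the Laplacian of $\Theta_n$. We claim that $Y(\Theta_n)$ has exponent $k_n=4\cdot15^n$. Equivalently, for each integer vector $\delta$ with sum zero, the equation $L_ny=\delta$ has a solution with values in $\frac1{k_n}\Z$.

This is clear for $n=0$. For $n\ge1$, eliminating the new vertices turns $L_n$ into $\frac53L_{n-1}$ and gives the right side denominator $3$. By induction, there is a solution with values in $\frac1{5k_{n-1}}\Z$ on the old vertices. Solving for the new vertices costs one more factor of $3$.

The graph $\Theta_n$ has at least $3^{4\cdot3^{n-1}}$ spanning trees. So $H_1(Y(\Theta_n))$ requires at least $4\cdot3^{n-1}/\log_3k_n$ generators. For large $n$ this exceeds $k_n^{2/5}$, because $15^{2/5}<3$.

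For $n\ge1$, the graph is simple and $3$-connected and has more than six edges. The link is therefore hyperbolic and has no essential Conway sphere \cite{Men,Thi}. By \cite{KT} and the equivariant torus theorem \cite{Hol}, $Y(\Theta_n)$ is irreducible and atoroidal for large $n$. Hence $k^4$ cannot be replaced by $k^{2/5}$ in Theorem \ref{t:effective}.
\end{example}

\section{Questions for future research}\label{s:questions}

For each fixed exponent, Theorem \ref{t:effective} reduces the irreducible, atoroidal case of \cite[Question 1.2]{GL} to an explicit finite set of diagrams. We do not know the answer to that question in general. Our arguments suggest two more.

\begin{question}
What is the infimum of the numbers $\rho$ such that irreducible, atoroidal strong L-spaces of exponent $k$ have Heegaard genus $O(k^\rho)$?
\end{question}

By Theorem \ref{t:effective} and Example \ref{ex:stacked}, it lies between $\log3/\log15$ and $4$.

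\begin{question}
Does Theorem \ref{t:main} remain true if \eqref{e:excess} is weakened to $M(Y)\le c\cdot\det(Y)$?
\end{question}

\end{document}
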